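\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Gd}{G^{\mathrm{dom}}_1}
\newcommand{\Sy}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}

\title{Domain symmetries of generalized operator fractional Brownian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized operator fractional Brownian field is a Gaussian generalized field on $\R^m$ with a homogeneous spectral measure, so that $X(c^E\cdot)$ has the law of $c^HX$. The index $H$ may be any real number. For $H>0$, the domain symmetry group is compact. We show that for each $H<0$, every closed linear group occurs, and does so for a long-range dependent field. This follows from an exact criterion: for $E=I$ and $H\ne0$, a closed subgroup $G$ of $GL(\ell,\R)$, acting on at least $\ell+1$ copies of $\R^\ell$, is the full symmetry group of a field with a spectral density if and only if $\int_G\|g\|^{2H}dg<\infty$. We prove the criterion for operator exponents, and determine for every $H$ all symmetry groups up to isomorphism. In the plane, we find exactly which finitely generated groups of Fuchsian type occur.
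\end{abstract}

\section{Introduction}

Let $E$ be a real $m\times m$ matrix whose eigenvalues have positive real parts, and let $H\in\R$. An $\R^n$-valued random field $X$ on $\R^m$, ordinary or generalized, is \emph{self-similar with exponents} $(E,H)$ if
\begin{equation}\label{e:oss}
X(c^E\cdot)\stackrel{\mathcal L}{=}c^HX,\qquad c>0.
\end{equation}
Its \emph{domain symmetry group} is
\begin{equation}\label{e:G}
\Gd(X)=\{A\in GL(m,\R):X(A\,\cdot)\stackrel{\mathcal L}{=}X\}.
\end{equation}
Gaussian fields with stationary increments that satisfy \eqref{e:oss} with $H>0$ are operator fractional Brownian fields (OFBFs); see Bierm\'e et al.\ (2007), Li and Xiao (2011) and Baek et al.\ (2014). Their spectral representation still defines a generalized field when $H\le0$. For $E=I$, these fields were described by Dobrushin (1979). The value $H=0$ gives log-correlated fields, and white noise has $H=-m/2$. The values in between give the Gaussian scaling limits of stationary long-range dependent fields (Dobrushin and Major (1979), Lavancier (2007)).

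Didier et al.\ (2018) asked which types of anisotropy exist, that is, which groups have the form \eqref{e:G}. The question goes back to Billingsley (1966), who raised it for probability measures; in that setting it was answered by Meerschaert and Veeh (1995). Didier et al.\ (2018) showed that the group of an OFBF is maximal among the groups with the same orbits, and classified the groups in dimensions $(m,n)=(m,1)$ and $(2,2)$. All these results concern compact groups. For random fields, compactness was proved by Didier et al.\ (2017), Proposition 2.1, from the assumption that $X(0)=0$. It fails for generalized fields. White noise is invariant under $SL(m,\R)$, and the mixed derivative of a fractional Brownian sheet is invariant under a noncompact diagonal group. To our knowledge, it was not known which other groups can appear.

This paper answers the question, up to isomorphism, for every real $H$. The main tool is an integral test (Theorem \ref{t:test}). Take $E=I$ and $H\neq0$, and let a closed group $G\subseteq GL(\ell,\R)$ act on $N\ge\ell+1$ copies of $\R^\ell$. Then $G$ is the full symmetry group of a field with a spectral density if and only if
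\[
\int_G\|g\|^{2H}\,dg<\infty .
\]
The group need not be connected, discrete or unimodular, and the bound on $N$ cannot be lowered to $\ell$. The resulting classification (Theorem \ref{t:tri}) is displayed in Table \ref{tab}. In particular, for $H<0$ there is no restriction at all beyond being a closed linear group. Free groups, surface groups, $SL(k,\Z)$ and the Heisenberg group all occur, however small $|H|$ is.

\begin{table}[h]
\centering
\begin{tabular}{cl}\hline
index & domain symmetry groups, up to isomorphism\\\hline
$H>0$ & compact Lie groups\\
$H=0$ & finite products of groups $(\R\times K)\wr\mathfrak S_k$, with $K$ a compact Lie group\\
$H<0$ & all closed subgroups of general linear groups\\\hline
\end{tabular}
\caption{Types of anisotropy for $E=I$, over all dimensions $(m,n)$.}\label{tab}
\end{table}

Nonsolvable groups appear already in the plane, where the problem becomes one about hyperbolic surfaces. Theorem \ref{t:plane} determines which finitely generated groups of Fuchsian type are symmetry groups there. For example, a Schottky group, with $-I$ adjoined, occurs when the dimension of its limit set is less than $|H|$, and does not occur when it is greater.

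We borrow several ideas. Averaging over an orbit, to build a measure with prescribed symmetries, comes from Meerschaert and Veeh (1995). Removing unwanted symmetries by enlarging the space is familiar from realization theorems for compact groups, such as that of Bedford and Dadok (1987). The case $H=0$ rests on a lemma of Furstenberg (1976); see also Dani (1982). In the plane, homogeneous invariant measures correspond to conformal measures on the circle (see Maucourant and Schapira (2014)). Their existence and uniqueness theory is due to Patterson (1976) and Sullivan (1979, 1987). For the version twisted by a character, see Roblin (2005) and Paulin et al.\ (2015), Section 11.4. Thus part (ii) of Theorem \ref{t:plane} is a translation of that theory, and the new point is to decide when a group is the \emph{full} symmetry group. Conformal measures were used in a different way, for stable fields indexed by groups, by Athreya et al.\ (2018).

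We give two applications, to scaling limits of stationary fields and to the identifiability of $E$. The range exponent $H$ is a scalar throughout, and range symmetries are not considered. For $H<0$ and a fixed $m\ge3$, we do not obtain a complete list up to conjugacy.

\section{Preliminaries}

We write $M(\ell,N)$ for the real $\ell\times N$ matrices, $A^*$ for the adjoint of $A$, and $\|\cdot\|$ for the operator norm. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. Test functions are real Schwartz functions $\varphi$ with $\widehat\varphi\in C_c^\infty(\R^m\setminus\{0\})$.

\begin{definition}
A \emph{generalized OFBF} with exponents $(E,H)$ is a centered $\R^n$-valued Gaussian process $\{X(\varphi)\}$ with covariance
\[
\mathbb E X(\varphi)X(\psi)^*=\int\widehat\varphi(x)\overline{\widehat\psi(x)}\,F_X(dx).
\]
Here the spectral measure $F_X$ is a Radon measure on $\R^m\setminus\{0\}$ with Hermitian positive semidefinite values. It is not carried by a proper subspace, and it satisfies
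\begin{equation}\label{e:F}
F_X(-B)=\overline{F_X(B)},\qquad F_X(c^{E^*}B)=c^{-2H}F_X(B),\quad c>0.
\end{equation}
\end{definition}

The field $X(A\,\cdot)$ is defined as $\varphi\mapsto X(|\det A|^{-1}\varphi(A^{-1}\cdot))$. Its spectral measure is the image of $F_X$ under $A^*$. Hence \eqref{e:oss} holds, and
\begin{equation}\label{e:spec}
\Gd(X)=\Sy(F_X)^*,
\end{equation}
where $\Sy(\mu)$ denotes the group of invertible linear maps preserving a measure $\mu$. This group is closed, because $A\mapsto\int u(Ax)\mu(dx)$ is continuous on $GL(m,\R)$ for $u\in C_c(\R^m\setminus\{0\})$. By \eqref{e:F}, $\Gd(X)$ is normalized by every $c^E$.

Throughout the paper,
\[
s=-2H.
\]
A nonzero positive Radon measure $\mu$ on $\R^m\setminus\{0\}$ is called \emph{homogeneous} if $\mu(c^{E^*}B)=c^s\mu(B)$ for $c>0$. The measure $\tr F_X$ is homogeneous and invariant under $\Sy(F_X)$. The next lemma goes in the other direction.

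\begin{lemma}\label{l:scalar}
Let $\mu$ be homogeneous and not carried by a proper subspace. Then $\Sy(\mu)^*=\Gd(X)$ for an $\R^2$-valued generalized OFBF $X$. If $\mu$ is even, $X$ can be taken real-valued. If $\mu$ has a density, so does $F_X$.
\end{lemma}
\begin{proof}
If $\mu$ is even, take $F_X=\mu$. In general, let $\Pi=\frac12\left(\begin{smallmatrix}1&-i\\ i&1\end{smallmatrix}\right)$ and $F_X(B)=\Pi\mu(B)+\overline\Pi\mu(-B)$. Then \eqref{e:F} holds and $\mu=\tr(\Pi F_X)$, so $\Sy(F_X)=\Sy(\mu)$.
\end{proof}

We will often identify $\R^m$ with $M(\ell,N)$, equipped with the trace inner product. Left multiplication by $g\in M(\ell,\ell)$ is denoted by $g\otimes I$; its adjoint is $g^*\otimes I$. In this setting $E=E_0\otimes I$, and we put $D=E_0^*$. For a nonzero matrix $x$ with $\ell$ rows, and for $g\in GL(\ell,\R)$, define the radial parts
\[
\rho(x)=\inf\{c>0:\|c^{-D}x\|\le1\},\qquad \tau(g)=\rho(g^*).
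\]
Both equal the norm when $E_0=I$. We have $\rho(c^Dx)=c\rho(x)$ and $\|\rho(x)^{-D}x\|=1$, and $\rho\asymp1$ on compact sets of nonzero matrices. Consequently, a measure with the above scaling is Radon if and only if it is finite on the shell
\[
\mathcal A=\{x:1\le\rho(x)\le2\}.
\]
Moreover, if $C$ is a compact set of matrices with $\ell$ rows and rank $\ell$, then
\begin{equation}\label{e:rho}
\rho(gv)\asymp\rho(g),\qquad g\in GL(\ell,\R),\ v\in C.
\end{equation}
Indeed, $\rho(gv)=\rho(g)\rho(g'v)$ with $\|g'\|=1$, and the products $g'v$ stay in a compact set of nonzero matrices.

\section{Main results}

\subsection{On the characterization of $\Gd$ by an integral test}

Let $S$ be a closed subgroup of $GL(\ell,\R)$, normalized by every $c^D$, with left Haar measure $dg$. Let $L=(0,\infty)\ltimes S$. The element $l=(r,g)$ acts on $M(\ell,N)$ by $lx=r^Dgx$, and $dl=r^{-1}dr\,dg$ is a left Haar measure on $L$. A measure $\mu$ is homogeneous and $S$-invariant exactly when
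\begin{equation}\label{e:L}
\mu(lB)=r^s\mu(B),\qquad l=(r,g)\in L.
\end{equation}
We will relate \eqref{e:L} to the condition
\begin{equation}\label{e:test}
\int_S\rho(g)^{-s}dg<\infty.
\end{equation}

\begin{lemma}\label{l:proper}
Let $s\neq0$. Suppose that $S$ preserves a homogeneous measure $\mu$, or that \eqref{e:test} holds. Then the homomorphism $L\to GL(\ell,\R)$, $(r,g)\mapsto r^Dg$, is proper.
\end{lemma}
\begin{proof}
Otherwise there are $l_k=(r_k,g_k)$ that leave every compact subset of $L$, while their images converge in $GL(\ell,\R)$. Since $S$ is closed, $|\log r_k|\to\infty$. Passing to a subsequence, and to inverses if necessary, we may assume that $r_k^s\to\infty$.

In the first case, choose $u\in C_c(M(\ell,N)\setminus\{0\})$ with $\int u\,d\mu>0$. The integrals $\int u(l_k^{-1}x)\mu(dx)$ converge, but they equal $r_k^s\int u\,d\mu$, a contradiction.

In the second case, $\rho(g_k)\asymp r_k^{-1}$. Let $U$ be a compact neighborhood of $I$ in $S$. By \eqref{e:rho}, $\int_{g_kU}\rho(g)^{-s}dg\asymp r_k^s\to\infty$, which contradicts \eqref{e:test}.
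\end{proof}

\begin{lemma}\label{l:average}
Let $s\in\R$, and let $\Omega\subseteq M(\ell,N)\setminus\{0\}$ be an open set on which $L$ acts properly. Assume that $\rho(gv)\asymp\rho(g)$ for $g\in S$, uniformly for $v$ in each compact subset of $\Omega$.
\begin{itemize}
\item[(i)] If some $S$-invariant homogeneous measure $\mu$ has $\mu(\Omega)>0$, then \eqref{e:test} holds.
\item[(ii)] Suppose that \eqref{e:test} holds, and let $Z\subsetneq\Omega$ be $L$-invariant and relatively closed. Then there is an $S$-invariant homogeneous measure with a density $f$ that vanishes off $\Omega$, is continuous on $\Omega$, and has zero set $Z$ in $\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $b_s=\int_1^2r^{s-1}dr$. Integration in $r$ gives
\begin{equation}\label{e:unfold}
\int_Lr^s1_{\mathcal A}(lv)\,dl=b_s\int_S\rho(gv)^{-s}dg,\qquad v\ne0.
\end{equation}

(i) Take a compact $C\subset\Omega$ with $\mu(C)>0$. The set $K=\{l:lC\cap C\ne\emptyset\}$ is compact. If $x\in l_0C$, then $\{l:x\in lC\}\subseteq l_0K$. By Tonelli's theorem,
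\[
\int_L\mu(\mathcal A\cap lC)\,dl\le\mu(\mathcal A)\int_Kdl<\infty.
\]
By \eqref{e:L} and \eqref{e:unfold}, the left side equals $b_s\int_C\int_S\rho(gv)^{-s}dg\,\mu(dv)$. This proves \eqref{e:test}.

(ii) For $0\le u\in C_c(\Omega)$, define
\[
\mu_u(B)=\int_Lr^s\int_\Omega1_B(lv)u(v)\,dv\,dl.
\]
This measure satisfies \eqref{e:L}, and $\mu_u(\mathcal A)<\infty$ by \eqref{e:unfold}. Its density is
\[
f_u(x)=\int_Lr^s|\det l|^{-1}u(l^{-1}x)\,dl,
\]
with the determinant taken on $M(\ell,N)$. By properness, $f_u$ is finite and continuous on $\Omega$. It is positive exactly on $L\{u>0\}$. Choose $0\le u_k\in C_c(\Omega\setminus Z)$ whose sets of positivity cover $\Omega\setminus Z$. Then take $f=\sum_k\epsilon_kf_{u_k}$, with $\epsilon_k>0$ so small that the series converges locally uniformly on $\Omega$ and in $L^1(\mathcal A)$.
\end{proof}

The measure in Lemma \ref{l:average} may have more symmetries than $S$. For compact groups, one removes them by giving different masses to different orbits. That is not possible here, since orbits have infinite mass and may accumulate on the boundary of $\Omega$. Instead, we let the density vanish to different orders along determinantal hypersurfaces. These are invariant under every left multiplication, so the device does not depend on $S$.

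\begin{proposition}\label{p:rigid}
Let $\ell\ge2$, $N\ge\ell+1$ and $s\in\R$. Suppose that $L\to GL(\ell,\R)$ is proper and that \eqref{e:test} holds. Then there is an absolutely continuous homogeneous measure $\mu$ on $M(\ell,N)$ such that
\[
S\otimes I\subseteq\Sy(\mu)\subseteq\{r^Dg\otimes I:r>0,\ g\in S\}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the hypersurfaces.} Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and let $e_0=e_1+\dots+e_N$. List as $U_1,\dots,U_J$ the distinct subspaces spanned by $N-\ell$ of the vectors $e_0,\dots,e_N$. Any $N$ of these vectors form a basis. Hence each line $\R e_i$ is the intersection of the $U_j$ that contain it.

Let the columns of $B_j\in M(N,\ell)$ be an orthonormal basis of $U_j^\perp$. Put
\[
\Sigma_j=\{x:\det(xB_j)=0\},\qquad W_j=\{x:xB_j=0\}=\R^\ell\otimes U_j.
\]
For every nonzero square matrix $a$, there is a singular $b$ such that $a+b$ is invertible. To see this, reduce $a$ to $\operatorname{diag}(I,0)$ and take $b=\operatorname{diag}(0,I)$. Since $x\mapsto xB_j$ is onto, it follows that
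\begin{equation}\label{e:vertex}
W_j=\{x:x+\Sigma_j\subseteq\Sigma_j\}.
\end{equation}
In particular, the irreducible polynomials $\det(xB_j)$ are pairwise nonproportional.

\emph{Step 2: the measure.} Let $\Omega$ be the set of matrices of rank $\ell$. The group $GL(\ell,\R)$ acts properly on $\Omega$, because $gv=w$ implies $g=wv^*(vv^*)^{-1}$. Hence $L$ acts properly as well. Fix $v\in\Omega\setminus\bigcup_j\Sigma_j$. The orbit $Z=Lv$ is closed in $\Omega$. In view of \eqref{e:rho}, Lemma \ref{l:average}(ii) gives a density $f$ with zero set $Z$ in $\Omega$. Define
\[
\psi(x)=\prod_{j=1}^J\left(\frac{\det(xB_j)^2}{\det(xx^*)}\right)^{j},\quad x\in\Omega,
\qquad \mu(dx)=f(x)\psi(x)\,dx.
\]
Since $B_jB_j^*\le I$, we have $0\le\psi\le1$. Also $\psi(gx)=\psi(x)$ for all $g\in GL(\ell,\R)$. Thus $\mu$ is homogeneous and $S$-invariant.

\emph{Step 3: every symmetry preserves each $\Sigma_j$.} Let $\mathcal N$ be the union of the real algebraic sets
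\[
\Omega^c,\qquad M(\ell,\ell)v,\qquad \Sigma_i\cap\Sigma_j\ (i\ne j),\qquad\{x:\operatorname{rank}(xB_j)\le\ell-2\}.
\]
The first has codimension $N-\ell+1$, the second $\ell(N-\ell)$, the third at least $2$ by Step 1, and the fourth $4$. So $\dim\mathcal N\le m-2$.

Near a point $x\notin\mathcal N$, the function $f$ is continuous and positive. At most one of the polynomials $\det(\cdot\,B_j)$ vanishes at $x$, and its gradient there is nonzero. Therefore, as $\epsilon\downarrow0$,
\begin{equation}\label{e:order}
\mu\{y:\|y-x\|<\epsilon\}\asymp
\begin{cases}
\epsilon^{m+2j},&x\in\Sigma_j\setminus\mathcal N,\\
\epsilon^m,&x\notin\mathcal N\cup\bigcup_j\Sigma_j.
\end{cases}
\end{equation}
Let $T\in\Sy(\mu)$. The order in \eqref{e:order} is the same at $x$ and at $Tx$. So $T$ maps $\Sigma_j\setminus(\mathcal N\cup T^{-1}\mathcal N)$ into $\Sigma_j$. This set is dense in $\Sigma_j$, because the points with $\operatorname{rank}(xB_j)=\ell-1$ form a manifold of dimension $m-1$ that is dense in $\Sigma_j$. Applying the same argument to $T^{-1}$, we obtain $T\Sigma_j=\Sigma_j$.

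\emph{Step 4: conclusion.} By \eqref{e:vertex}, $T$ preserves each $W_j$, and hence each $\R^\ell\otimes e_i$. Write $T(a\otimes e_i)=T_ia\otimes e_i$ for $0\le i\le N$. The relation $e_0=e_1+\dots+e_N$ forces $T_i=T_0$ for all $i$. Thus $T=T_0\otimes I$.

Now $T$ preserves $\Omega$, where the density $f\psi$ is continuous. Since $f(v)=0$, it follows that $(f\psi)(T_0v)=0$. But $\psi(T_0v)=\psi(v)>0$, so $T_0v\in Lv$. As $v$ has rank $\ell$, we conclude that $T_0=r^Dg$ for some $(r,g)\in L$.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{t:test}
Let $\ell\ge2$, $N\ge\ell+1$ and $H\ne0$. Let $G$ be a closed subgroup of $GL(\ell,\R)$, with right Haar measure $dg$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a generalized OFBF $X$ on $M(\ell,N)$, with exponents $(E_0\otimes I,H)$ and with a spectral density, such that $\Gd(X)=G\otimes I$.
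\item[(ii)] Every $c^{E_0}$ normalizes $G$, and $\int_G\tau(g)^{2H}dg<\infty$.
\end{itemize}
In (i), one can take $n=2$, and one can take $n=1$ if $-I\in G$.
\end{theorem}
\begin{proof}
Put $S=G^*$. Transposition turns right Haar measure into left Haar measure, so the integral condition in (ii) is \eqref{e:test}.

Assume (i). The normalization was noted after \eqref{e:spec}. The measure $\tr F_X$ is homogeneous and $S$-invariant, and it is carried by the set $\Omega$ of matrices of rank $\ell$. By Lemma \ref{l:proper}, $L$ acts properly on $\Omega$. Now \eqref{e:rho} and Lemma \ref{l:average}(i) give \eqref{e:test}.

Assume (ii). By Lemma \ref{l:proper}, Proposition \ref{p:rigid} applies and gives a measure $\mu$. By \eqref{e:L}, the map $r^Dg\otimes I$ preserves $\mu$ only if $r=1$. Hence $\Sy(\mu)=S\otimes I$, and Lemma \ref{l:scalar} provides $X$.
\end{proof}

\begin{example}\label{ex:SL}
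The number of $g\in SL(\ell,\Z)$ with $\|g\|\le R$ is of order $R^{\ell^2-\ell}$ (Duke et al.\ (1993)). Take $E=I$ and $m=\ell(\ell+1)$. For $H\ne0$, the group $SL(\ell,\Z)\otimes I$ is therefore the symmetry group of a field with a spectral density exactly when $H<-\ell(\ell-1)/2$. This includes part of the long-range dependent interval $(-m/2,0)$.
\end{example}

\begin{remark}
Theorem \ref{t:test} fails for $N=\ell$. The group $SL(\ell,\R)$ satisfies (ii) with $E_0=I$ when $H$ is sufficiently negative; see \eqref{e:growth} below. However, an invariant density on $M(\ell,\ell)$ is almost everywhere a function of $\det x$. It is then also invariant under right multiplication by $SL(\ell,\R)$.
\end{remark}

\subsection{On the groups that occur for a given $H$}

Write $G\wr\mathfrak S_k=G^k\rtimes\mathfrak S_k$, where the symmetric group permutes the factors. We will use Furstenberg's lemma (Zimmer (1984), Section 3.2) in the following form. Suppose that a finite measure on the projective space of $V$ has a noncompact stabilizer in $PGL(V)$. Then it is carried by the union of two proper subspaces whose dimensions add up to $\dim V$.

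\begin{theorem}\label{t:tri}
Fix $H\in\R$. A topological group is isomorphic to $\Gd(X)$, for some generalized OFBF $X$ with exponents $(I,H)$ in some dimension $(m,n)$, if and only if it is isomorphic to
\begin{itemize}
\item[(i)] a compact Lie group, when $H>0$;
\item[(ii)] a product $\prod_{j=1}^p(\R\times K_j)\wr\mathfrak S_{k_j}$, with $p,k_j\ge1$ and compact Lie groups $K_j$, when $H=0$;
\item[(iii)] a closed subgroup of some $GL(k,\R)$, when $H<0$.
\end{itemize}
In (iii), the field can be chosen with a spectral density and with $-m/2<H$.
\end{theorem}
\begin{proof}
In the necessity arguments, let $S=\Sy(F_X)$ and $\mu=\tr F_X$. The map $g\mapsto(g^*)^{-1}$ is an isomorphism from $S$ onto $\Gd(X)$.

(i) By homogeneity, $\mu\{\|x\|>R\}=CR^{-2H}$ with $C<\infty$. Suppose that $S$ is unbounded. Choose $g_k\in S$ with $\|g_k\|\to\infty$ and $g_k/\|g_k\|\to M\ne0$. Since $\mu$ is not carried by $\ker M$, there is a compact set $B$ of positive measure that misses $\ker M$. The sets $g_kB$ all have measure $\mu(B)$ and escape to infinity, which is impossible. So $S$ is a closed bounded subgroup, and is compact. Conversely, a compact Lie group embeds in some $O(\ell)$, and Theorem \ref{t:test} applies.

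(ii) Call a decomposition $\R^m=\bigoplus_iV_i$ into nonzero subspaces a \emph{splitting} if $\bigcup_iV_i$ carries $\mu$. Given two splittings $(V_i)$ and $(V_j')$, the union of the subspaces $V_i\cap V_j'$ carries $\mu$. These subspaces therefore span $\R^m$, and the nonzero ones form a splitting. Hence there is a unique finest splitting $(V_i)$, and $S$ permutes its members.

Let $F_i$ be the restriction of $F_X$ to $V_i$. Then $S$ consists of all linear maps that permute the pairs $(V_i,F_i)$. Grouping the linearly isomorphic pairs, we see that $S$ is a product of groups $\Sy(F_i)\wr\mathfrak S_{k}$. Since $H=0$, the group $\Sy(F_i)$ contains the positive scalars. It equals $(0,\infty)\times K_i$, where $K_i$ is its subgroup with $|\det|=1$.

In polar coordinates on $V_i$, the measure $\mu$ is the product of $dr/r$ and a finite angular measure. A linear map preserves $dr/r$ along rays. So $K_i$ preserves the induced finite measure on the projective space of $V_i$. If $K_i$ were noncompact, Furstenberg's lemma would give two proper subspaces that carry $F_i$ and whose dimensions add up to $\dim V_i$. They would span $V_i$, and so would refine the splitting. Hence $K_i$ is compact.

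Conversely, embed each $K_j$ in an orthogonal group. Proposition \ref{p:rigid}, with $s=0$ and $D=I$, gives an absolutely continuous measure $\mu_j$ on a space $V_j$ with $\Sy(\mu_j)\cong\R\times K_j$. By varying $N$, we can make the dimensions of the $V_j$ distinct. Form the direct sum of $k_j$ copies of each $V_j$, and put $\mu_j$ on every copy. This splitting is the finest one, since $\mu_j$ gives no mass to proper subspaces of $V_j$. The resulting measure has the required group, and Lemma \ref{l:scalar} applies.

(iii) Necessity holds because $\Gd(X)$ is closed. Let $G\subseteq GL(k,\R)$ be closed, and put $|g|=\max(\|g\|,\|g^{-1}\|)$ and $G_R=\{g\in G:|g|\le R\}$. We claim that
\begin{equation}\label{e:growth}
\int_{G_R}dg\le CR^{8k^2},\qquad R\ge1.
\end{equation}
Since $G_R=G_R^{-1}$, we may use left Haar measure. Let $U$ be a compact symmetric neighborhood of $I$ in $G$. Take a maximal family of $g_i\in G_R$ with $g_i^{-1}g_j\notin U$ for $i\ne j$. For some $\epsilon>0$ depending only on $U$,
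\[
\epsilon\le\|g_i^{-1}g_j-I\|\le R\|g_j-g_i\|.
\]
So the $g_i$ are $\epsilon/R$-separated in a ball of radius $R$ in $M(k,k)$, and there are at most $CR^{2k^2}$ of them. The sets $g_iU$ cover $G_R$, which gives \eqref{e:growth}.

Choose an odd integer $q$ with $2|H|q>8k^2$, and define
\[
\pi(g)=\operatorname{diag}\big(g,(g^*)^{-1}\big)^{\otimes q}\in GL(\ell,\R),\qquad\ell=(2k)^q.
\]
The homomorphism $\pi$ is injective because $q$ is odd. It is proper because $\|\pi(g)\|=|g|^q$. Hence it is an isomorphism onto a closed subgroup. By \eqref{e:growth}, $\int_G\|\pi(g)\|^{2H}dg<\infty$. Apply Theorem \ref{t:test} to $\pi(G)$, with $N$ so large that $\ell N>2|H|$.
\end{proof}

\subsection{On the characterization of $\Gd$ in the plane}\label{s:plane}

In this section $(m,n)=(2,1)$, $E=I$ and $H<0$. Singular spectral measures are allowed.

We regard $PGL(2,\R)$ as the isometry group of the hyperbolic plane, with distance $d$, boundary $\PP$, and base point $o$ fixed by $O(2)$. The image of $G\subseteq GL(2,\R)$ in $PGL(2,\R)$ is denoted by $\overline G$. We have
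\[
\kappa(g):=\frac{\|g\|^2}{|\det g|}=e^{d(o,go)}.
\]

\begin{definition}
A group $G\subseteq GL(2,\R)$ is \emph{of Fuchsian type} if its scalar elements are exactly $\pm I$, and $\overline G$ is discrete and not virtually cyclic. For such a group, put
\[
P_H(G)=\sum_{g\in G}\|g\|^{2H},\qquad
\delta_H(G)=\inf\Big\{t:\sum_{g\in G}|\det g|^H\kappa(g)^{-t}<\infty\Big\}.
\]
We call $G$ \emph{admissible} if $\delta_H(G)\le|H|$, with equality in case $\overline G$ is cocompact.
\end{definition}

The second series equals the first at $t=|H|$. If $|\det g|=1$ on $G$, then $\delta_H(G)$ is the usual critical exponent.

Let $\Lambda\subseteq\PP$ be the limit set of $\overline G$. A \emph{cusp} is an orbit of parabolic fixed points. The \emph{shadow} $O_R(g)$ is the set of $\xi\in\PP$ such that the geodesic ray from $o$ to $\xi$ meets the open ball of radius $R$ about $go$. A point is \emph{conical} if, for some $R$, it lies in $O_R(g)$ for infinitely many $g\in G$. We use two classical facts (Beardon and Maskit (1974), Beardon (1983)).
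\begin{itemize}
\item[(F1)] If $G$ is finitely generated, it has finitely many cusps, and every limit point is conical or parabolic. In that case $\Lambda=\PP$ if and only if $\overline G$ is a lattice.
\item[(F2)] If $[v]$ is a parabolic fixed point, its stabilizer is virtually cyclic and satisfies $\|gv\|^2=|\det g|\,\|v\|^2$. Moreover, $\inf_{g\in G}\|gv\|^2/|\det g|>0$ (Shimizu's lemma).
\end{itemize}

An even homogeneous measure $\mu$ on $\R^2$ corresponds to the finite measure $\nu(B)=\mu\{x:\|x\|\le1,\ [x]\in B\}$ on $\PP$. Representing points of $\PP$ by unit vectors, we see that $\mu$ is $G$-invariant if and only if
\begin{equation}\label{e:conf}
\nu(gB)=\int_B\|g\theta\|^{-s}\nu(d\theta),\qquad g\in G.
\end{equation}
A nonzero finite measure satisfying \eqref{e:conf} is called \emph{conformal} for $G$.

\begin{theorem}\label{t:plane}
Consider real-valued generalized OFBFs on $\R^2$ with exponents $(I,H)$, where $H<0$.
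\begin{itemize}
\item[(i)] The group $\Gd(X)$ is virtually solvable or of Fuchsian type, unless $H=-1$ and $X$ is a white noise. In that case $\Gd(X)=\{g:|\det g|=1\}$.
\item[(ii)] A group of Fuchsian type is contained in some $\Gd(X)$ if and only if it is admissible.
\item[(iii)] A finitely generated admissible group $G$ equals some $\Gd(X)$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $P_H(G)<\infty$ and $\Lambda\ne\PP$;
\item[(b)] $P_H(G)<\infty$, $\overline G$ is a lattice, and every group of Fuchsian type that properly contains $G$ has fewer cusps than $G$;
\item[(c)] $P_H(G)=\infty$, no admissible group properly contains $G$, and, in case $H=-1$, some $g\in G$ has $|\det g|\ne1$.
\end{itemize}
In (a), finite generation is not needed, and $X$ can be chosen with a spectral density. In (c), the law of $X$ is unique up to multiplication of $X$ by a constant.
\end{itemize}
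\end{theorem}
\begin{proof}
Transposition preserves norms and determinants. Also $g^*=(\det g)Jg^{-1}J^{-1}$, where $J$ is the rotation by $\pi/2$, so $\overline{G^*}$ is conjugate to $\overline G$. By \eqref{e:spec}, it is therefore enough to prove the theorem for the groups $\Sy(\mu)$ of even homogeneous measures. A measure invariant under a group of Fuchsian type is not carried by a line, since such a group fixes no point of $\PP$.

(i) Let $S=\Sy(\mu)$. Its only scalar elements are $\pm I$, since $s\ne0$. By Lemma \ref{l:proper}, $\overline S$ is closed. If $\overline S$ has dimension $0$, then $S$ is virtually cyclic or of Fuchsian type. If it has dimension $1$ or $2$, it normalizes a proper nonzero subalgebra of $\mathfrak{sl}(2,\R)$, and so is virtually solvable. If it has dimension $3$, the commutator subgroup of $S$ contains $SL(2,\R)$. This group is transitive on $\R^2\setminus\{0\}$, so $\mu$ is a multiple of Lebesgue measure and $s=2$.

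(ii) This is Lemma \ref{l:exist}.

(iii) We distinguish three cases.

\medskip\noindent\textbf{Case 1:} $P_H(G)<\infty$ and $\Lambda\ne\PP$. Let $\Omega$ be the cone over $\PP\setminus\Lambda$. Since $\overline G$ acts properly discontinuously on $\PP\setminus\Lambda$, the group $(0,\infty)\times G$ acts properly on $\Omega$. The direction most contracted by $g$ is the endpoint of the ray from $o$ through $g^{-1}o$. These directions accumulate only on $\Lambda$. Hence $\|gv\|\asymp\|g\|$ for $v$ in any compact subset of $\Omega$. So the hypotheses of Lemma \ref{l:average} hold, with $\ell=2$ and $N=1$. This part of the argument does not use $P_H(G)<\infty$.

The stabilizer $\Gamma$ of $\Lambda$ in $PGL(2,\R)$ is closed, contains $\overline G$, and is not transitive on $\PP$. As in (i), it is discrete, and hence countable. Choose $\theta_0\notin\Lambda$ fixed by no nontrivial element of $\Gamma$. Let $\mu=f\,dx$ be given by Lemma \ref{l:average}(ii), with $Z$ the cone over $\overline G\theta_0$.

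The nonzero points near which $f$ is not essentially bounded away from zero form the cone over $\overline G\theta_0\cup\Lambda$. Any $T\in\Sy(\mu)$ preserves this set of directions. It therefore preserves the set $\overline G\theta_0$ of its isolated points, and also $\Lambda$. So $\overline T\in\Gamma$ and $\overline T\theta_0\in\overline G\theta_0$, whence $\overline T\in\overline G$. Since $\pm I$ are the only scalar symmetries, $T\in G$.

\medskip\noindent\textbf{Case 2:} $P_H(G)<\infty$ and $\Lambda=\PP$. By (F1), $\overline G$ is a lattice. By Lemma \ref{l:shadow} and the Borel--Cantelli lemma, conformal measures give no mass to the conical points. By Lemma \ref{l:cusp}, they are exactly the nonzero combinations $\sum_{i=1}^pc_i\nu_i$ with $c_i\ge0$, where $\nu_i$ is carried by the $i$th cusp.

Let $G'\supseteq G$ be of Fuchsian type. Then $G$ has finite index in $G'$. Hence $G'$ has the same parabolic points, $P_H(G')<\infty$, and the same description applies to $G'$. The conformal measures of $G'$ thus span a subspace of $\operatorname{span}(\nu_1,\dots,\nu_p)$, whose dimension is the number of cusps of $G'$. If some $G'\supsetneq G$ has $p$ cusps, it preserves every $G$-invariant homogeneous measure, and $G$ is not a full symmetry group.

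Suppose instead that (b) holds. There are only countably many groups $G'$. Indeed, each is generated by $G$ and finitely many further elements $g$. The image $\overline g$ permutes the countably many parabolic points, and is determined by its values at three of them. It determines $g$ up to sign, since a power of $g$ lies in $G$. We can therefore choose $c_i>0$ so that $\sum c_i\nu_i$ is conformal for no $G'\supsetneq G$. The corresponding measure $\mu$ is singular. By (i), $\Sy(\mu)$ is of Fuchsian type, so it equals $G$.

\medskip\noindent\textbf{Case 3:} $P_H(G)=\infty$. A conformal measure exists by (ii). It gives no mass to $\PP\setminus\Lambda$, by Lemma \ref{l:average}(i) and the first paragraph of Case 1. It gives no mass to parabolic points, by Lemma \ref{l:cusp}. By (F1), it is carried by the conical points.

We show that it is unique up to a constant, following Sullivan (1979). Let $\nu,\nu'$ be conformal and let $R$ be large. Let $C$ be a compact $\nu$-null set, each point of which lies in infinitely many $O_R(g)$. Let $U\supseteq C$ be open. The shadows are open arcs whose lengths tend to zero, so finitely many of them cover $C$ and lie in $U$. In a minimal such cover, each point is covered at most twice. Lemma \ref{l:shadow} gives $\nu'(C)\le C_R\,\nu(U)$, with $C_R$ independent of $U$. Hence $\nu'(C)=0$, and by inner regularity $\nu'\ll\nu$.

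Now suppose that $\nu\ne\nu'$ have the same total mass. Then $(\nu-\nu')^+$ and $(\nu-\nu')^-$ are mutually singular conformal measures, contrary to what was just shown.

So $G$ preserves a unique homogeneous measure $\mu$, up to a constant. By (ii), every admissible group containing $G$ lies in $\Sy(\mu)$. By (i) and (ii), $\Sy(\mu)$ is itself admissible unless $\mu$ is Lebesgue measure. The latter happens exactly when $H=-1$ and $|\det g|=1$ on $G$. Therefore $\Sy(\mu)=G$ if and only if (c) holds.
\end{proof}

\begin{example}
Let $G\subset SL(2,\R)$ be generated by $-I$ and a Schottky group of rank at least two. Then $\delta_H(G)$ is the Hausdorff dimension of $\Lambda$ (Patterson (1976), Sullivan (1979)). If $\dim\Lambda<|H|$, then $G$ is the symmetry group of a planar field with a spectral density. If $\dim\Lambda>|H|$, no field of index $H$ is invariant under $G$.
\end{example}

\begin{example}
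The group $PGL(2,\Z)$ is a maximal discrete subgroup of $PGL(2,\R)$. By the count in Example \ref{ex:SL}, $GL(2,\Z)$ is a planar symmetry group exactly when $H<-1$. The spectral measure is then a multiple of
\[
F_X(B)=\sum_{v\in\Z^2\ \mathrm{primitive}}\ \int_0^\infty1_B(rv)\,r^{-2H-1}dr.
\]
By contrast, a field invariant under a cocompact lattice of $SL(2,\R)$ must have $H=-1$, and by the uniqueness in Case 3 it is a white noise.
\end{example}

\subsection{Applications}

\subsubsection{On the symmetries of scaling limits}

The groups in Theorem \ref{t:tri}(iii) arise from ordinary stationary fields observed at large scales.

\begin{corollary}
Let $G$ be a closed linear group and let $H<0$. There are $m>2|H|$ and a smooth stationary $\R^2$-valued Gaussian field $Y$ on $\R^m$, with a spectral density, such that $c^{-H}Y(c\,\cdot)$ converges in finite-dimensional distributions, as $c\to\infty$, to a generalized field whose domain symmetry group is isomorphic to $G$.
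\end{corollary}
\begin{proof}
Take $X$ from Theorem \ref{t:tri}(iii). Since $H<0$, we have $\tr F_X\{\|x\|\le R\}=CR^{2|H|}$ with $C<\infty$. So $e^{-\|x\|^2}F_X(dx)$ has finite moments of all orders, and is the spectral measure of a smooth stationary Gaussian field $Y$. The spectral measure of $c^{-H}Y(c\,\cdot)$ is $e^{-\|x\|^2/c^2}F_X(dx)$, so the covariances converge to those of $X$.
\end{proof}

\subsubsection{On the identifiability of the domain exponent}

Let $X$ have exponents $(I,H)$. Since $c^{I+A}=c\,c^A$, the matrix $I+A$ satisfies \eqref{e:oss} with the same $H$ if and only if $A$ lies in the Lie algebra of $\Gd(X)$. For ordinary fields, Didier et al.\ (2017) showed that the real parts of the eigenvalues and the nilpotent part are the same for all domain exponents. Neither conclusion holds under long-range dependence, and Theorem \ref{t:test} allows the ambiguity to be prescribed.

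\begin{corollary}
Let $G\subseteq SL(\ell,\R)$, $\ell\ge2$, be closed with Lie algebra $\mathfrak g$. For all sufficiently negative $H$, there is a generalized OFBF with a spectral density and with $-m/2<H$, for which the matrices satisfying \eqref{e:oss} are exactly $(I+A)\otimes I$, $A\in\mathfrak g$.
\end{corollary}
\begin{proof}
On $G$ we have $\|g\|\ge1$ and $\|g^{-1}\|\le\|g\|^{\ell-1}$. By \eqref{e:growth}, $\int_G\|g\|^{2H}dg<\infty$ for all sufficiently negative $H$. Apply Theorem \ref{t:test} with $E_0=I$ and $N$ large.
\end{proof}

\appendix
\section{Auxiliary results}

We keep the setting of Section \ref{s:plane}, and $G$ is a group of Fuchsian type. The first two lemmas adapt arguments of Patterson (1976) and Sullivan (1979, 1987). We include the proofs because the determinants are arbitrary here.

\begin{lemma}\label{l:shadow}
If $\nu$ is conformal and $R$ is large enough, then $\nu(O_R(g))\asymp\|g\|^{-s}$ for $g\in G$, with constants depending on $\nu$ and $R$.
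\end{lemma}
\begin{proof}
We have
\[
\log\frac{\|g\theta\|^2}{|\det g|}=\lim_{z\to g\theta}\big(d(o,z)-d(go,z)\big).
\]
If $g\theta\in O_R(g)$, the limit is at least $d(o,go)-2R$. Thus $e^{-R}\|g\|\le\|g\theta\|\le\|g\|$ on $g^{-1}O_R(g)$. The complement of $g^{-1}O_R(g)$ is an arc, possibly empty, whose length tends to zero as $R\to\infty$, uniformly in $g$. Since $\nu$ is not a point mass, $\inf_g\nu(g^{-1}O_R(g))>0$ for large $R$. Now apply \eqref{e:conf}.
\end{proof}

\begin{lemma}\label{l:exist}
The group $G$ has a conformal measure if and only if it is admissible.
\end{lemma}
\begin{proof}
Let $\nu$ be conformal, and put $A_k=\{g:k\le d(o,go)<k+1\}$. By discreteness, the shadows $O_R(g)$, $g\in A_k$, have multiplicity bounded independently of $k$. Lemma \ref{l:shadow} gives $\sum_{A_k}\|g\|^{-s}\le C$, and hence $\delta_H(G)\le|H|$. If $\overline G$ is cocompact and $R,k_0$ are large, then for every $k$ the shadows with $g\in A_k\cup\dots\cup A_{k+k_0}$ cover $\PP$. So $P_H(G)=\infty$, and $\delta_H(G)=|H|$.

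For the converse, represent a point $z$ of the hyperbolic plane by a positive definite matrix $Q_z$ of determinant one, so that $Q_{gz}=gQ_zg^*/|\det g|$ and $\tr Q_z=2\cosh d(o,z)$. The function $\beta(h,z)=\tr Q_{hz}/\tr Q_z$ lies between $\kappa(h)^{-1}$ and $\kappa(h)$. It extends continuously to the closed disc, with $\beta(h,\theta)=\|h\theta\|^2/|\det h|$ on $\PP$. For a weight $w$, consider the probability measure proportional to
\begin{equation}\label{e:patterson}
\sum_{g\in G}|\det g|^H\,w(\tr Q_{gz})\,\delta_{gz}.
\end{equation}
If $w(u)=u^{-t}$ with $t>\delta_H(G)$, the sum is finite and the measure satisfies
\begin{equation}\label{e:tconf}
\nu(hB)=\int_B|\det h|^H\beta(h,\cdot)^{-t}\,d\nu,\qquad h\in G.
\end{equation}
This relation passes to weak limits. For a measure on $\PP$ and $t=|H|$, it is \eqref{e:conf}.

Suppose that $\overline G$ is not cocompact. Fix $t>|H|$ and choose $z_k$ with $d(z_k,Go)\to\infty$. A weak limit of the measures \eqref{e:patterson} is carried by $\PP$ and satisfies \eqref{e:tconf}. A further limit as $t\downarrow|H|$ is conformal.

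Suppose that $\overline G$ is cocompact, so that $\delta_H(G)=|H|$. Take $z=o$ and $w(u)=u^{-|H|}\min(u,k^2/u)^\eta$, with $\eta>0$. The total mass of \eqref{e:patterson} is finite. It tends to infinity as $k\to\infty$, while each term stays bounded. A weak limit is therefore carried by $\PP$. It satisfies \eqref{e:tconf} with $t=|H|$, up to a factor between $\kappa(h)^{-\eta}$ and $\kappa(h)^\eta$. A further limit as $\eta\downarrow0$ is conformal.
\end{proof}

The last lemma is used in Cases 2 and 3 of the proof of Theorem \ref{t:plane}.

\begin{lemma}\label{l:cusp}
Let $[v]$ be a parabolic fixed point. Some conformal measure has an atom at $[v]$ if and only if $P_H(G)<\infty$. In that case, the orbit of $[v]$ carries a conformal measure, which is unique up to a constant.
\end{lemma}
\begin{proof}
Let $v,w$ be an orthonormal basis, and let $G_v$ be the stabilizer of $[v]$. By \eqref{e:conf}, a conformal measure with an atom at $[v]$ exists exactly when
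\begin{equation}\label{e:atom}
gv=\pm v\ \text{ for all }g\in G_v,\qquad\text{and}\qquad\sum_{g\in G/G_v}\|gv\|^{-s}<\infty.
\end{equation}
Its restriction to the orbit is then a multiple of $\sum_{G/G_v}\|gv\|^{-s}\delta_{[gv]}$, which is itself conformal. When the first condition holds, $G_v$ contains a matrix $u$ with $uv=v$ and $uw=w+bv$, $b\neq0$. By (F2), $\langle u\rangle$ has finite index in $G_v$.

Assume that $P_H(G)<\infty$, and let $g\in G_v$. By (F2), $\kappa(g^k)=O(k^2)$ as $|k|\to\infty$. Convergence of the series then forces $|\det g|=1$, so $gv=\pm v$. In each coset of $G_v$, multiply by a power of $u$ to obtain a representative $g$ for which the component of $gw$ along $gv$ has length at most $|b|\,\|gv\|$. The orthogonal component has length $|\det g|/\|gv\|$, which is at most $C\|gv\|$ by (F2). Hence $\|g\|\le C'\|gv\|$, and \eqref{e:atom} follows.

Conversely, assume \eqref{e:atom}. Choose $h\in G\setminus G_v$. The points $[u^khv]$, $k\in\Z$, are distinct, and $\|u^khv\|\asymp1+|k|$. Therefore $s>1$. For each $g\in G$, there is a real number $k_g$ such that
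\[
\|gu^k\|\ge\max\big(\|gv\|,\|gw+kb\,gv\|\big)\ge\|gv\|\max\big(1,|b|\,|k-k_g|\big).
\]
Hence $\sum_k\|gu^k\|^{-s}\le C\|gv\|^{-s}$. Summing over $G/\langle u\rangle$ gives $P_H(G)<\infty$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Athreya, J., Mj, M. and Roy, P. (2018). Stable random fields, Patterson--Sullivan measures and extremal cocycle growth. arXiv:1809.08295.
\item Baek, C., Didier, G. and Pipiras, V. (2014). On integral representations of operator fractional Brownian fields. \emph{Statist. Probab. Lett.} 92, 190--198.
\item Beardon, A. F. (1983). \emph{The Geometry of Discrete Groups}. Springer.
\item Beardon, A. F. and Maskit, B. (1974). Limit points of Kleinian groups and finite sided fundamental polyhedra. \emph{Acta Math.} 132, 1--12.
\item Bedford, E. and Dadok, J. (1987). Bounded domains with prescribed group of automorphisms. \emph{Comment. Math. Helv.} 62, 561--572.
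\item Bierm\'e, H., Meerschaert, M. M. and Scheffler, H.-P. (2007). Operator scaling stable random fields. \emph{Stochastic Process. Appl.} 117, 312--332.
\item Billingsley, P. (1966). Convergence of types in $k$-space. \emph{Z. Wahrsch. Verw. Gebiete} 5, 175--179.
\item Dani, S. G. (1982). On ergodic quasi-invariant measures of group automorphism. \emph{Israel J. Math.} 43, 62--74.
\item Didier, G., Meerschaert, M. M. and Pipiras, V. (2017). Exponents of operator self-similar random fields. \emph{J. Math. Anal. Appl.} 448, 1450--1466. arXiv:1608.04650.
\item Didier, G., Meerschaert, M. M. and Pipiras, V. (2018). Domain and range symmetries of operator fractional Brownian fields. \emph{Stochastic Process. Appl.} 128, 39--78. arXiv:1609.01007.
\item Dobrushin, R. L. (1979). Gaussian and their subordinated self-similar random generalized fields. \emph{Ann. Probab.} 7, 1--28.
\item Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.
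\item Duke, W., Rudnick, Z. and Sarnak, P. (1993). Density of integer points on affine homogeneous varieties. \emph{Duke Math. J.} 71, 143--179.
\item Furstenberg, H. (1976). A note on Borel's density theorem. \emph{Proc. Amer. Math. Soc.} 55, 209--212.
\item Lavancier, F. (2007). Invariance principles for non-isotropic long memory random fields. \emph{Stat. Inference Stoch. Process.} 10, 255--282.
\item Li, Y. and Xiao, Y. (2011). Multivariate operator-self-similar random fields. \emph{Stochastic Process. Appl.} 121, 1178--1200.
\item Maucourant, F. and Schapira, B. (2014). Distribution of orbits in $\R^2$ of a finitely generated group of $SL(2,\R)$. \emph{Amer. J. Math.} 136. arXiv:1204.5158.
\item Patterson, S. J. (1976). The limit set of a Fuchsian group. \emph{Acta Math.} 136, 241--273.
\item Paulin, F., Pollicott, M. and Schapira, B. (2015). Equilibrium states in negative curvature. \emph{Ast\'erisque} 373.
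\item Roblin, T. (2005). Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative. \emph{Israel J. Math.} 147, 333--357.
\item Sullivan, D. (1979). The density at infinity of a discrete group of hyperbolic motions. \emph{Publ. Math. IH\'ES} 50, 171--202.
\item Sullivan, D. (1987). Related aspects of positivity in Riemannian geometry. \emph{J. Differential Geom.} 25, 327--351.
\item Zimmer, R. J. (1984). \emph{Ergodic Theory and Semisimple Groups}. Birkh\"auser.
\end{list}

\end{document}
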